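\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cx}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal continuity for the Stratonovich heat equation]{The Stratonovich heat equation: the optimal continuity result and an invariance principle}
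\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic heat equation; Stratonovich integral; It\^o map; Doss--Sussmann transformation; Kato class; invariance principle}

\begin{abstract}
We study the heat equation with a nonlinear multiplicative forcing in a bounded domain of $\R^d$. First, we identify the weakest norm on the forcing for which the solution map is continuous, and we show that the map is locally Lipschitz for this norm. Secondly, we prove that the solutions associated with a sequence of regular drivers converge uniformly, for every coefficient, if and only if the first two iterated integrals converge uniformly. The exact range of H\"older--Sobolev exponents for continuity follows. In dimension one these results apply to every trace-class Wiener process. For diagonal trace-class covariances they yield the convergence in law of the Kac--Stroock approximation, and of the Donsker approximation with steps of finite variance.
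\end{abstract}

\maketitle

\section{Introduction and main results}

The starting point of this paper is the work \cite{DJQ} of Deya, Jolis and Quer-Sardanyons on the Stratonovich equation
\begin{equation}\label{strato}
Y_t=S_t\psi+\int_0^tS_{t-u}\big(f(Y_u)\circ dW_u\big),\qquad t\in[0,T].
\end{equation}
There $S$ is the Dirichlet heat semigroup on $(0,1)$, $f$ is bounded together with three derivatives, and $W=\sum_k\sqrt{\la_k}\,\be^ke_k$ is a Wiener process which is diagonal in the sine basis, with $\sum_k\la_kk^{4\eta}<\infty$ for some $\eta\in(0,\frac18)$. Write $\cb_{\eta,p}$ for the domain of $(-\Delta)^\eta$ in $L^p$. The main theorem of \cite{DJQ} compares $Y$ with the solution $\widetilde Y$ driven by an absolutely continuous process $\widetilde W$. For $\frac12<\ga<\frac12+\eta$, it bounds $Y-\widetilde Y$ in $\cac^0(\cb_{\ga,2})$ by $W-\widetilde W$ in $\cac^{1/2-\ep}(\cb_{\eta,2p})$, for some small $\ep$ and some large $p$. No L\'evy area enters the bound. The authors deduce the convergence in law of the Kac--Stroock approximation, and of the Donsker approximation when the steps have moments of all orders.

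Their proof uses the convolutional rough paths of Gubinelli and Tindel \cite{GT}, and pathwise methods have advanced considerably since. On the torus, regularity structures \cite{Hairer} give continuity in the forcing alone if its parabolic H\"older exponent exceeds $-1$, and continuity in an enhanced forcing below this value. This leads to the renormalised Wong--Zakai theorems of Hairer and Pardoux \cite{HP} and Chandra and Shen \cite{CS}. Global bounds in the whole subcritical regime were obtained by Esquivel and Schwarzfischer \cite{ES}; see also Sauer and Steele \cite{SS}. For the linear equation on the circle, Shao, Li and Oh \cite{SLO} have enlarged the range of the convolutional approach. For probabilistic Wong--Zakai results we refer to \cite{TZ,Ganguly}.

These continuity theorems give \emph{sufficient} conditions, in spaces which are subcritical for the parabolic scaling. For a scalar ordinary equation, on the other hand, the right topology is known exactly: by Doss \cite{Doss} and Sussmann \cite{Sussmann} it is the uniform one. Our purpose is to find the exact answer for (\ref{strato}). We work in a smooth bounded domain $D\subset\R^d$, $d\ge1$, with Dirichlet conditions, and we allow unbounded coefficients.

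\begin{hypothesis}\label{hyp-f}
The function $f:\R\to\R$ is of class $\cac^3$ and $f'$ is bounded.
\end{hypothesis}

Let us introduce the spaces involved. We denote by $\cb_\infty$ the space of continuous functions on $\bar D$ which vanish on $\partial D$. For a Banach space $V$, $\cac^0(V)$ is the space of continuous paths $[0,T]\to V$. For $\al\in(0,1)$, $\cac^\al(V)$ is the space of $\al$-H\"older paths started from $0$, with norm $\cn[\,\cdot\,;\cac^\al(V)]$. We set
\[
L:=\partial_t-\Delta,\qquad (G_sh)_t:=\int_s^tS_{t-u}h_u\,du,\qquad G:=G_0 .
\]
A \emph{regular driver} is a path $W_t=\int_0^t\xi_u\,du$ with $\xi\in L^\infty((0,T)\times D)$. To such a driver and to $\psi\in\cb_\infty$ we associate the functions $Z,Y\in\cac^0(\cb_\infty)$ determined by
\begin{equation}\label{regular}
Z=G\xi,\qquad Y=S_\cdot\psi+G\big(f(Y)\xi\big).
\end{equation}
The driver will be measured through $Z$, in the norm
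\begin{equation}\label{norm}
\|Z\|_\cx:=\|Z\|_\infty+\big\|G(|\nabla Z|^2)\big\|_\infty^{1/2},
\end{equation}
which is invariant under parabolic rescaling. Let $\cx$ be the Banach space of all $u\in\cac^0(\cb_\infty)$ with $\nabla u\in L^2_{\rm loc}((0,T)\times D)$ and $\|u\|_\cx<\infty$. Let $\cx_0$ be the closure of $\{G\xi:\xi\in L^\infty\}$ in $\cx$. Our first result says that (\ref{norm}) is sufficient for continuity, and that it is the weakest norm with this property.

\begin{theorem}\label{thm-cont}
Assume Hypothesis \ref{hyp-f}.
\begin{itemize}
\item[(i)] The map $(\psi,Z)\mapsto Y$ given by (\ref{regular}) has a unique continuous extension $\Phi_f:\cb_\infty\times\cx_0\to\cx$. Every point has a neighbourhood on which
\begin{equation}\label{lip}
\|\Phi_f(\psi,Z)-\Phi_f(\widetilde\psi,\widetilde Z)\|_\cx\le C\big\{\|\psi-\widetilde\psi\|_\infty+\|Z-\widetilde Z\|_\cx\big\}.
\end{equation}
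\item[(ii)] Suppose that $f(0)f'(0)\neq0$ and $\psi=0$. Let $N$ be a seminorm on a vector space of regular drivers, such that $N(W^n)\to0$ implies $\|Y^n\|_\infty\to0$. Then $\|Z\|_\cx\le C\,N(W)$ on this space.
\end{itemize}
\end{theorem}

The solutions may converge even though the drivers do not converge for (\ref{norm}). The next theorem describes when this happens.

\begin{theorem}\label{thm-crit}
For a sequence $(Z^n)$ in $\cx_0$, the following assertions are equivalent.
\begin{itemize}
\item[(a)] $\Phi_f(\psi,Z^n)$ converges uniformly for all $\psi\in\cb_\infty$ and all $f$ satisfying Hypothesis \ref{hyp-f}.
\item[(b)] $Z^n$ converges uniformly, and so does $\Phi_f(\psi,Z^n)$ for one $\psi$ and one such $f$ for which $ff'$ has no zero.
\item[(c)] $Z^n$ and $G(|\nabla Z^n|^2)$ converge uniformly.
\end{itemize}
In this case the limit in (a) depends only on $f$, $\psi$ and the two limits in (c). If in addition $\nabla Z^n$ converges in $L^2_{\rm loc}$, then $Z^n$ converges in $\cx_0$ to some $Z$, and the limit is $\Phi_f(\psi,Z)$.
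\end{theorem}

For a regular driver one has $G(Z\xi)=\frac12Z^2+G(|\nabla Z|^2)$. Condition (c) then means that the first two iterated integrals
\[
\int_0^tS_{t-u}\,dW^n_u\qquad\text{and}\qquad\int_0^tS_{t-u}(Z^n_u\,dW^n_u)
\]
converge uniformly. No H\"older or $p$-variation bound is required.

In the scale of spaces used in \cite{DJQ}, we obtain the complete range of admissible exponents.

\begin{theorem}\label{thm-holder}
Assume Hypothesis \ref{hyp-f}. Let $\al\in(0,1)$, $\eta\in\R$, $p\in[2,\infty)$ and $\ga_*:=\frac12\max(1,d/p)$.
\begin{itemize}
\item[(i)] If $\al+\eta>\ga_*$, each $W\in\cac^\al(\cb_{\eta,p})$ defines an element $Z=\int_0^\cdot S_{\cdot-u}\,dW_u$ of $\cx_0$, and $(\psi,W)\mapsto\Phi_f(\psi,Z)$ is Lipschitz on bounded sets from $\cb_\infty\times\cac^\al(\cb_{\eta,p})$ to $\cx$. For $\ga_*<\ga<\min(1,\al+\eta)$, it is also Lipschitz on bounded sets from $\cb_{\ga,p}\times\cac^\al(\cb_{\eta,p})$ to $\cac^0(\cb_{\ga,p})$.
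\item[(ii)] If $\al+\eta\le\ga_*$, $f(0)f'(0)\ne0$ and $\psi=0$, there are regular drivers $W^n\to0$ in $\cac^\al(\cb_{\eta,p})$ whose solutions do not tend to $0$ uniformly.
\end{itemize}
\end{theorem}

We now return to random drivers.

\begin{hypothesis}\label{hyp-W}
$W=\sum_k\be^kg_k$, where the $\be^k$ are independent Brownian motions and $\rho:=\sum_kg_k^2$ belongs to $L^r(D)$ for some $r\in[1,\infty)$ with $r>d/2$.
\end{hypothesis}

For $d=1$, this holds for every trace-class Wiener process in $L^2(D)$. As in \cite[Section 2]{DJQ}, equation (\ref{strato}) is understood through its It\^o form
\begin{equation}\label{ito}
Y_t=S_t\psi+\int_0^tS_{t-u}\big(f(Y_u)\,dW_u\big)+\frac12\int_0^tS_{t-u}\big(\rho\,ff'(Y_u)\big)\,du .
\end{equation}

\begin{theorem}\label{thm-strato}
Assume Hypotheses \ref{hyp-f} and \ref{hyp-W}, and let $\psi\in\cb_\infty$. Then $Z=\int_0^\cdot S_{\cdot-u}\,dW_u$ belongs to $\cx_0$ almost surely, and $\Phi_f(\psi,Z)$ is the unique adapted solution of (\ref{ito}) with paths in $\cac^0(\cb_\infty)$.
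\end{theorem}

Theorem 1.1 of \cite{DJQ} thus follows from the case $d=1$, $p=2$, $\al=\frac12-\ep$ of Theorem \ref{thm-holder}.

Our last result concerns weak approximations. Let $(e_k)$ be an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_k=\mu_ke_k$, and let $\la_k\ge0$ satisfy
\begin{equation}\label{trace}
\sum\nolimits_k\la_k\|e_k\|_\infty^2<\infty .
\end{equation}
For $d=1$ this is just $\sum_k\la_k<\infty$. Consider centered continuous real processes $\be^n$, with $\be^n_0=0$, which converge in law in $\cac^0(\R)$ to a Brownian motion and satisfy
\begin{equation}\label{maximal}
\sup_nE\Big[\sup_{u\in[s,t]}|\be^n_u-\be^n_s|^2\Big]\le C(t-s),\qquad0\le s\le t\le T .
\end{equation}
Given independent copies $(\be^{n,k})_{k\ge1}$ of $\be^n$, set
\[
W^n:=\sum_k\sqrt{\la_k}\,\be^{n,k}e_k,\qquad Z^n_t:=\sum_k\sqrt{\la_k}\,e_k\int_0^te^{-\mu_k(t-u)}\,d\be^{n,k}_u ,
\]
where the integrals are defined by parts. The two main examples are the following.

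\smallskip\noindent\emph{(i) The Donsker approximation:} $\be^n_t=\sqrt n\int_0^tU_{\lceil nu\rceil}\,du$, where the $U_j$ are i.i.d.\ with mean $0$ and variance $1$. No higher moment is assumed.

\smallskip\noindent\emph{(ii) The Kac--Stroock approximation:} $\be^n_t=\sqrt n\int_0^t(-1)^{\iota+N(nu)}\,du$, where $N$ is a standard Poisson process and $\iota$ is an independent Bernoulli variable of parameter $\frac12$.

\begin{theorem}\label{thm-approx}
Assume Hypothesis \ref{hyp-f} and (\ref{trace}), and let $\psi\in\cb_\infty$. For any sequence $(\be^n)$ as above, $Z^n\in\cx_0$ almost surely, and $Y^n:=\Phi_f(\psi,Z^n)$ converges in law in $\cx$ to the solution of (\ref{ito}) with $g_k=\sqrt{\la_k}e_k$. This applies to both examples, for which $Y^n$ is the classical mild solution driven by $W^n$.
\end{theorem}

The strategy behind the deterministic results has two steps.

\smallskip\noindent\emph{(a)} On a short interval $[s,s']$, we compose $Y$ with the flow of $f$, run backwards for the time $Z_t-S_{t-s}Z_s$. This removes the forcing and leaves an equation which is quadratic in the gradients.

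\smallskip\noindent\emph{(b)} The new equation is stable for the norm (\ref{norm}). Moreover, uniform convergence of its solutions forces strong convergence of their gradients. It is therefore enough that $\nabla Z^n$ and $|\nabla Z^n|^2$ converge weakly.

\smallskip
Section \ref{sec-path} contains the proofs of Theorems \ref{thm-cont}--\ref{thm-holder}. Theorem \ref{thm-strato} is proved in Section \ref{sec-strato}, and Theorem \ref{thm-approx} in Section \ref{sec-law}. Classical analytic facts and an a priori bound are gathered in two appendices.

\begin{remark}
Several ingredients are borrowed. Flow transformations along the driver itself are standard for parabolic equations \cite{BM,DF}, and Diehl and Friz \cite{DF} exploit the smallness of the resulting quadratic coefficient on short intervals. For linear $f$, our transformation is of the exponential type used by Hairer and Labb\'e \cite{HL}. The second term in (\ref{norm}) is the BMO norm of a martingale along Brownian paths; estimates in such norms are familiar from \cite{KT,Tev}. Strong convergence of gradients under an $L^1$ bound on the right-hand side is in the spirit of \cite{BoMu}. Global bounds by comparison with solutions started from constants appear in \cite{ES}.
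\end{remark}

\begin{remark}
We do not treat renormalised equations, but Theorem \ref{thm-crit} shows where they become unavoidable. Take $D=(0,1)$ and bounded $\la_k$ with $\sum_k\la_k=\infty$. The stochastic convolution $Z$ is continuous, while $E\iint|\partial_xZ|^2=\infty$ on every rectangle. By the Gaussian zero--one law and Fernique's theorem, $\partial_xZ\notin L^2_{\rm loc}$ almost surely. Hence, if $ff'$ has no zero, no sequence of regular drivers with $Z^n\to Z$ uniformly can have uniformly convergent solutions. In this sense (\ref{trace}) is optimal for $d=1$. Finite variance is already necessary in Donsker's theorem.
\end{remark}

Constants $C$ may vary from line to line and may always depend on $f$, $D$ and $T$.

\section{A pathwise analysis of the equation}\label{sec-path}

\subsection{Tools}

Throughout this section, $I=[s,s']$ is a subinterval of $[0,T]$. For functions on $I\times D$ we set
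\[
\ka_I(h):=\sup_{I\times D}G_s|h|,\qquad[u]_I:=\ka_I(|\nabla u|^2)^{1/2},\qquad\|u\|_I:=\sup_{I\times D}|u|+[u]_I .
\]
Thus $\|\cdot\|_{[0,T]}=\|\cdot\|_\cx$. The norm $\ka_I$ increases with $I$ and is subadditive over adjacent intervals. By the Cauchy--Schwarz inequality, $\ka_I(|\nabla u|\,|\nabla v|)\le[u]_I[v]_I$. Since the heat kernel is positive, $\ka_I$ controls the $L^1$ norm on compact subsets of $(s,s')\times D$. Distributions and local convergence always refer to this open set. By (\ref{heat}),
\begin{equation}\label{kato}
\ka_I(h)\le\int_I\|h_t\|_\infty\,dt,\qquad\ka_I(h)\le C_q\|h\|_{L^q(I\times D)}\quad\text{for }q>1+\tfrac d2 .
\end{equation}

Let $\cs(I)$ be the class of functions $u$ which vanish on $I\times\partial D$ and satisfy $u,\partial_tu,\nabla^2u\in L^q(I\times D)$ for all $q<\infty$. For such a function, $u$ and $\nabla u$ are continuous on $I\times\bar D$, the chain rule holds almost everywhere, and $u=S_{\cdot-s}u_s+G_sLu$. Both terms of this sum belong to $\cs(I)$, by (\ref{maxreg}). We call $(\psi,Z)$ \emph{smooth data} if $\psi\in\cb_\infty\cap C^2(\bar D)$ and $Z$ comes from a regular driver. In that case $Y,Z\in\cs([0,T])$, again by (\ref{maxreg}).

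\begin{lemma}\label{lem-energy}
For $u\in\cs(I)$,
\begin{gather}
2G_s(|\nabla u|^2)=S_{\cdot-s}(u_s^2)-u^2+2G_s(u\,Lu),\label{energy0}\\
[u]_I^2\le\tfrac12\|u_s\|_\infty^2+\|u\|_\infty\,\ka_I(Lu),\label{energy1}\\
\|u\|_I\le2\big(\|u_s\|_\infty+\ka_I(Lu)\big).\label{energy2}
\end{gather}
\end{lemma}

\begin{proof}
The identity is the mild form of $L(u^2)=2uLu-2|\nabla u|^2$, and it implies (\ref{energy1}). With $m:=\|u_s\|_\infty+\ka_I(Lu)$ we have $\|u\|_\infty\le m$, and then $[u]_I\le m$ by (\ref{energy1}).
\end{proof}

By (\ref{kato}) and (\ref{energy2}), $\cx_0$ is separable. For a regular driver we introduce
\[
\zeta:=Z-S_{\cdot-s}Z_s=G_s\xi\quad\text{on }I,\qquad\omega_Z(\tau):=\sup_{|I|\le\tau}\|\zeta\|_I .
\]
By (\ref{energy2}), $Z\mapsto\omega_Z(\tau)$ is a seminorm bounded by $3\|Z\|_\cx$, so it extends continuously to $\cx_0$. Since $\omega_{G\xi}(\tau)\le2\tau\|\xi\|_\infty$, we obtain by density
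\begin{equation}\label{vmo}
\lim_{\tau\to0}\omega_Z(\tau)=0\qquad\text{for every }Z\in\cx_0 .
\end{equation}

\subsection{A Doss--Sussmann type decomposition of the solution}

Set $K:=1+|f(0)|+\|f'\|_\infty$ and $\ep_0:=1/(10K)$. Let $\phi\in C^3(\R^2)$ be the flow of $f$, so that $\phi_z=f(\phi)$ and $\phi(0,y)=y$. It satisfies
\begin{equation}\label{flow}
\phi_y(z,y)=\exp\int_0^zf'(\phi(r,y))\,dr,\qquad f(\phi)=f(y)\phi_y,\qquad1+|\phi|\le e^{K|z|}(1+|y|).
\end{equation}
The following bound is proved in Appendix B.

\begin{lemma}\label{lem-apriori}
For smooth data with $\omega_Z(\tau_0)\le\ep_0$, one has $\|Y\|_\infty\le2^{\lceil T/\tau_0\rceil}(1+\|\psi\|_\infty)$.
\end{lemma}

Given smooth data and an interval $I$, define $v:=\phi(-\zeta,Y)\in\cs(I)$. Then $Y=\phi(\zeta,v)$ and $v_s=Y_s$. By the chain rule,
\[
LY=\phi_zL\zeta+\phi_yLv-\phi_{yy}|\nabla v|^2-2\phi_{zy}\nabla v\cdot\nabla\zeta-\phi_{zz}|\nabla\zeta|^2 .
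\]
Since $\phi_zL\zeta=f(Y)\xi=LY$, the forcing cancels and
\begin{equation}\label{eq-v}
Lv=\cq(\zeta,v):=a(\zeta,v)|\nabla v|^2+b(\zeta,v)\nabla v\cdot\nabla\zeta+c(\zeta,v)|\nabla\zeta|^2,
\end{equation}
where, by (\ref{flow}),
\[
a(z,y)=\int_0^zf''(\phi(r,y))\,\phi_y(r,y)\,dr,\qquad b=2f'(\phi),\qquad c=f(y)f'(\phi).
\]
These three functions are $C^1$, and on bounded sets
\begin{equation}\label{a-small}
|a(z,y)|+|\partial_ya(z,y)|\le C|z| .
\end{equation}

\begin{proposition}\label{prop-local}
For every $M>0$ there are $\ep_M\in(0,\ep_0]$ and $C_M$ with the following property. Let $\ep\le\ep_M$, and consider smooth data with $\|Y\|_\infty\le M$ and $\|\zeta\|_I\le\ep$. Then
\begin{equation}\label{local1}
\|v\|_I\le C_M,\qquad\ka_I(Lv)\le C_M\ep,\qquad\sup_{t\in I}\|Y_t-S_{t-s}Y_s\|_\infty\le C_M\ep .
\end{equation}
If a second set of smooth data obeys the same bounds, and $B:=\cq(\zeta,\widetilde v)-\cq(\widetilde\zeta,\widetilde v)$, then
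\begin{equation}\label{local2}
\|v-\widetilde v\|_I\le4\|Y_s-\widetilde Y_s\|_\infty+2\|G_sB\|_I,\qquad\ka_I(B)\le C_M\|\zeta-\widetilde\zeta\|_I .
\end{equation}
\end{proposition}

\begin{proof}
Here the constants depend on $M$, but not on $I$ or $\ep$. By (\ref{flow}), $|v|\le2(1+M)$. From (\ref{eq-v}) and (\ref{a-small}) we get
\[
\ka_I(Lv)\le C\big(\ep[v]_I^2+\ep[v]_I+\ep^2\big)\le C\ep\big(1+[v]_I^2\big).
\]
Hence $[v]_I^2\le C+C\ep[v]_I^2$ by (\ref{energy1}). As $[v]_I$ is finite, the first two bounds in (\ref{local1}) follow if $\ep_M$ is small. The third follows from $|Y-v|\le C\ep$ and $v-S_{\cdot-s}Y_s=G_sLv$.

Next, write $L(v-\widetilde v)=A+B$ with $A:=\cq(\zeta,v)-\cq(\zeta,\widetilde v)$. Put $H:=|\nabla v|+|\nabla\widetilde v|+|\nabla\zeta|+|\nabla\widetilde\zeta|$, so that $\ka_I(H^2)\le C$. By (\ref{a-small}) and the mean value theorem,
\begin{align*}
|A|&\le C\big(\ep H+|\nabla\zeta|\big)\big(H|v-\widetilde v|+|\nabla(v-\widetilde v)|\big),\\
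|B|&\le CH\big(H|\zeta-\widetilde\zeta|+|\nabla(\zeta-\widetilde\zeta)|\big).
\end{align*}
The Cauchy--Schwarz inequality gives the bound on $\ka_I(B)$. It also gives $\ka_I(A)\le C\ep\|v-\widetilde v\|_I\le\frac14\|v-\widetilde v\|_I$, after decreasing $\ep_M$. Now (\ref{energy2}) yields
\[
\|v-\widetilde v-G_sB\|_I\le2\|Y_s-\widetilde Y_s\|_\infty+\tfrac12\|v-\widetilde v\|_I,
\]
which completes the proof of (\ref{local2}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-cont}}\label{sec-cont}

(i) For $R,\tau_0,\tau_1>0$, put $M:=2^{\lceil T/\tau_0\rceil}(1+R)$ and
\begin{equation}\label{open}
\mathcal O:=\big\{(\psi,Z)\in\cb_\infty\times\cx_0:\ \|\psi\|_\infty<R,\ \omega_Z(\tau_0)<\ep_0,\ \omega_Z(\tau_1)<\ep_M\big\}.
\end{equation}
These sets are open, and they cover $\cb_\infty\times\cx_0$ by (\ref{vmo}). Consider two sets of smooth data in $\mathcal O$. By Lemma \ref{lem-apriori}, Proposition \ref{prop-local} applies whenever $|I|\le\tau_1$. Since $Y=\phi(\zeta,v)$, the chain rule, (\ref{local1}), (\ref{local2}) and (\ref{energy2}) give
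\[
\|Y-\widetilde Y\|_I\le C\big(\|v-\widetilde v\|_I+\|\zeta-\widetilde\zeta\|_I\big)\le C\big(\|Y_s-\widetilde Y_s\|_\infty+\|Z-\widetilde Z\|_\cx\big).
\]
Iterating over $\lceil T/\tau_1\rceil$ intervals, we obtain (\ref{lip}) for smooth data in $\mathcal O$. As smooth data are dense, this defines a map $\Phi_f$ which is Lipschitz on each set (\ref{open}).

Let us check that $\Phi_f$ agrees with the classical solution map. Let $\psi\in\cb_\infty$, and let $\xi$ be any limit of bounded functions $\xi^m$ for the norm $\ka_{[0,T]}$. By (\ref{kato}), this covers $\xi\in L^1(0,T;\cb_\infty)$ and $\xi\in L^q$ with $q>1+d/2$. Then $G\xi^m\to G\xi$ in $\cx$ by (\ref{energy2}). Passing to the limit shows that $\Phi_f(\psi,G\xi)$ solves (\ref{regular}). It is the only bounded solution, because $K\ka_I(\xi)<1$ on all short intervals.

\smallskip
(ii) On an interval around $0$ where $f$ does not vanish, let $F(y):=\int_0^ydr/f(r)$. For smooth data such that $Y$ stays in this interval, the chain rule shows that $u:=F(Y)$ satisfies
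\begin{equation}\label{lamperti}
u=S_\cdot F(\psi)+Z+G\big(f'(Y)|\nabla u|^2\big).
\end{equation}
If the assertion fails, there are drivers with $N(W^n)\to0$ and $\|Z^n\|_\cx=1$. The solutions $Y^{n,\pm}$ driven by $\pm W^n$ tend to $0$ uniformly, and so do $u^{n,\pm}:=F(Y^{n,\pm})$. Adding the two identities (\ref{lamperti}) gives
\[
u^{n,+}+u^{n,-}=G\big(f'(Y^{n,+})|\nabla u^{n,+}|^2+f'(Y^{n,-})|\nabla u^{n,-}|^2\big).
\]
For large $n$ we have $f'(Y^{n,\pm})/f'(0)\ge\frac12$. Therefore $\|u^{n,\pm}\|_\cx\to0$. By (\ref{lamperti}) and (\ref{energy2}), $\|Z^n\|_\cx\le\|u^{n,+}\|_\cx+2K\|u^{n,+}\|_\cx^2\to0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm-crit}}

We begin with two lemmas.

\begin{lemma}\label{lem-compact}
Let $(u^n)$ be bounded in $C(I;\cb_\infty)$, with $u^n_s$ convergent. Then $(u^n)$ is relatively compact if and only if
\[
\lim_{\tau\to0}\ \sup_n\ \sup_{0\le t-r\le\tau}\|u^n_t-S_{t-r}u^n_r\|_\infty=0 .
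\]
\end{lemma}

\begin{proof}
Recall that $S_\tau\to\mathrm{Id}$ uniformly on compact subsets of $\cb_\infty$. If the set of all values $u^n_t$ is relatively compact, the condition is therefore equivalent to equicontinuity. By Ascoli's theorem, it remains to show that the condition makes this set totally bounded. For small $\tau$, $u^n_t$ is uniformly close to $S_\tau u^n_{t-\tau}$ if $t\ge s+\tau$, and to $S_{t-s}u^n_s$ otherwise. These elements lie in a compact set, since $S_\tau$ is compact and $u^n_s$ converges.
\end{proof}

A sequence $(h^n)$ of bounded functions on $I\times D$ will be called \emph{uniformly Kato} if $\sup_n\ka_J(h^n)\to0$ as the length of $J$ tends to $0$, uniformly over subintervals $J\subset I$. We say that a sequence $(u^n)$ in $\cs(I)$ has \emph{property} (E) if $u^n$ and $G_s(|\nabla u^n|^2)$ converge uniformly. In that case $\nabla u^n$ converges weakly in $L^2_{\rm loc}$. A Cauchy sequence for $\|\cdot\|_I$ has property (E), and its gradients converge strongly in $L^2_{\rm loc}$.

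\begin{lemma}\label{lem-kato}
Let $h^n$ be bounded functions on $I\times D$.
\begin{itemize}
\item[(1)] If $(h^n)$ is uniformly Kato and converges in distributions, then $(G_sh^n)$ is Cauchy for $\|\cdot\|_I$. If the limit of $h^n$ is $0$, then $\|G_sh^n\|_I\to0$.
\item[(2)] If $h^n\ge0$ and $G_sh^n$ converges uniformly, then $(h^n)$ is uniformly Kato and converges vaguely to a Radon measure.
\item[(3)] Property (E) is preserved by adding a sequence of $\cs(I)$ which is Cauchy for $\|\cdot\|_I$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By subadditivity, $\sup_n\ka_I(h^n)<\infty$. By Lemma \ref{lem-compact}, $(G_sh^n)$ is relatively compact for the uniform norm. The difference of two limit points is a continuous solution of the heat equation which vanishes on the parabolic boundary, so it is zero. If $h^n\to0$, the same applies to each limit point. Thus $G_sh^n$ converges uniformly, and (\ref{energy1}), applied to differences, gives the convergence for $[\,\cdot\,]_I$.

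(2) Put $U^n:=G_sh^n$. For $J=[r,r']$ we have $\ka_J(h^n)=\sup_{t\in J}\|U^n_t-S_{t-r}U^n_r\|_\infty$, so the first claim follows from Lemma \ref{lem-compact}. The nonnegative functions $h^n=LU^n$ converge in distributions, hence vaguely.

(3) Let $(u^n)$ have property (E) and let $(w^n)$ be Cauchy. By (2), the sequence $|\nabla(u^n+w^n)|^2\le2|\nabla u^n|^2+2|\nabla w^n|^2$ is uniformly Kato. It converges in distributions: the two squares do so by (2), and the cross term is the product of a weakly and a strongly convergent sequence in $L^2_{\rm loc}$. We conclude by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
The choices $(f,\psi)=(1,0)$ and $f=2+\tanh$ show that (a) implies (b). For the other implications, fix $f$ and $\psi$. By Theorem \ref{thm-cont}, we can replace $(\psi,Z^n)$ by smooth data so close to it that $Z^n$ changes by at most $1/n$ in $\cx$, while $\psi$, $G(|\nabla Z^n|^2)$ and the solution change uniformly by at most $1/n$. We thus consider smooth data $(\psi^n,Z^n)$ with $\psi^n\to\psi$, and we denote their solutions by $Y^n$.

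\smallskip
\emph{(b) implies (c).} Put $u^n:=F(Y^n)$ and $h^n:=|f'(Y^n)|\,|\nabla u^n|^2$. As $f'$ has constant sign, (\ref{lamperti}) shows that $Gh^n$ converges uniformly. By Lemma \ref{lem-kato}, $(h^n)$ is uniformly Kato and vaguely convergent, and $(Gh^n)$ is Cauchy in $\cx$. Hence $(u^n-Z^n)$ is Cauchy in $\cx$. The functions $1/|f'(Y^n)|$ converge uniformly to a continuous function, so $|\nabla u^n|^2$ is also uniformly Kato and vaguely convergent. By Lemma \ref{lem-kato}(1), $(u^n)$ has property (E), and by Lemma \ref{lem-kato}(3) so does $(Z^n)$.

\smallskip
\emph{(c) implies (a), Step 1: compactness.} We claim that $\omega(\tau):=\sup_n\omega_{Z^n}(\tau)$ tends to $0$ with $\tau$. Indeed, the following quantities are small when $|I|$ is small, uniformly in $n$ and $I$:
\[
\sup_{I\times D}|\zeta^n|,\qquad[Z^n]_I,\qquad2[S_{\cdot-s}Z^n_s]_I^2=\sup_{t\in I}\big\|S_{t-s}\big((Z^n_s)^2\big)-(S_{t-s}Z^n_s)^2\big\|_\infty .
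\]
For the first we use Lemma \ref{lem-compact}, and for the second Lemma \ref{lem-kato}(2). For the third, where the equality comes from (\ref{energy0}), we use that all the $Z^n_s$ lie in a compact subset of $\cb_\infty$.

Lemma \ref{lem-apriori} now gives a bound $\|Y^n\|_\infty\le M$. By (\ref{local1}), $\|Y^n_t-S_{t-r}Y^n_r\|_\infty\le C\omega(t-r)$ for small $t-r$. Hence $(Y^n)$ is relatively compact in $\cac^0(\cb_\infty)$.

\smallskip
\emph{Step 2: uniqueness of the limit point.} Consider two uniformly convergent subsequences, which we relabel as $Y^n\to Y$ and $\widetilde Y^n\to\widetilde Y$. Fix $\tau>0$ with $\omega(\tau)\le\ep_M$. Since $Y_0=\widetilde Y_0$, it suffices to show that $Y_s=\widetilde Y_s$ implies $Y=\widetilde Y$ on $I$ whenever $|I|\le\tau$.

Along the whole original sequence, $Z^n$ has property (E) on $I$, and $S_{\cdot-s}Z^n_s$ is Cauchy for $\|\cdot\|_I$ by (\ref{energy2}). So their difference has property (E). Consequently $\zeta^n$ and $\widetilde\zeta^n$ have the same uniform limit $\zeta$, their gradients converge weakly to $\nabla\zeta$ in $L^2_{\rm loc}$, and $|\nabla\zeta^n|^2$ and $|\nabla\widetilde\zeta^n|^2$ are uniformly Kato with the same vague limit $\nu$.

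The functions $\widetilde v^n=\phi(-\widetilde\zeta^n,\widetilde Y^n)$ converge uniformly to some $\widetilde v$. By (\ref{energy1}) and (\ref{local1}),
\[
[\widetilde v^n-\widetilde v^m]_I^2\le C\|\widetilde v^n-\widetilde v^m\|_\infty ,
\]
so $(\widetilde v^n)$ is Cauchy for $\|\cdot\|_I$. It follows that $\cq(\zeta^n,\widetilde v^n)$ and $\cq(\widetilde\zeta^n,\widetilde v^n)$ are uniformly Kato, and that both converge in distributions to
\begin{equation}\label{limit}
a(\zeta,\widetilde v)|\nabla\widetilde v|^2+b(\zeta,\widetilde v)\nabla\widetilde v\cdot\nabla\zeta+c(\zeta,\widetilde v)\,\nu .
\end{equation}
By Lemma \ref{lem-kato}(1), their difference $B^n$ satisfies $\|G_sB^n\|_I\to0$. Then $\|v^n-\widetilde v^n\|_I\to0$ by (\ref{local2}), and hence $Y=\widetilde Y$ on $I$. This proves (a).

\smallskip
Interlacing two sequences with the same limits in (c) shows that they produce the same limit in (a). Finally, suppose also that $\nabla Z^n$ converges in $L^2_{\rm loc}$. For any $m_n\ge n$, the sequence $|\nabla(Z^n-Z^{m_n})|^2$ is uniformly Kato and tends to $0$ in distributions. By Lemma \ref{lem-kato}(1), $(Z^n)$ is Cauchy in $\cx$.
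\end{proof}

\begin{remark}
Formula (\ref{limit}) identifies the limit. It solves (\ref{eq-v}) with the additional term $c(\zeta,v)\mu$, where $\mu:=\nu-|\nabla\zeta|^2\ge0$ is the defect measure of the gradients. If $Z^n\to0$, this equation reads $LY=ff'(Y)\mu$. For example, $Z^n=n^{-1}t\chi(x)\sin(nx_1)$ with $\chi\in C_c^\infty(D)$ satisfies (c) and gives $\mu=\frac12t^2\chi^2$.
\end{remark}

\subsection{H\"older drivers: proof of Theorem \ref{thm-holder}}

(i) Write $\cn[W]$ for $\cn[W;\cac^\al(\cb_{\eta,p})]$, and fix $\ga\in(\ga_*,\al+\eta)$. Since $2\ga>\max(1,d/p)$, we can choose $r$ with
\begin{equation}\label{choice-r}
(1+d/p-2\ga)_+<d/r<\min(1,d/p).
\end{equation}
Then $r>\max(d,p)$ and $\cb_{\ga,p}\subset W^{1,r}_0(D)\subset\cb_\infty$. Integration by parts, as in \cite{DJQ}, gives
\[
Z_t-S_{t-s}Z_s=S_{t-s}(W_t-W_s)-\int_s^t\Delta S_{t-u}(W_t-W_u)\,du ,
\]
and the case $s=0$ defines $Z$ for a general $W$. By (\ref{heat}), with $\vartheta:=\al-(\ga-\eta)_+>0$,
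\begin{equation}\label{zeta}
\|\zeta\|_I\le C\sup_{t\in I}\|\zeta_t\|_{\cb_{\ga,p}}\le C|I|^\vartheta\cn[W].
\end{equation}
For the first inequality we used $\|S_t\|_{L^{r/2}\to L^\infty}\le Ct^{-d/r}$ and $d/r<1$.

The piecewise linear interpolations of $S_{1/n}W$ with mesh $T/n$ are regular drivers. They converge to $W$ in $\cac^{\al'}(\cb_{\eta,p})$ for every $\al'<\al$. Since our conditions on $\al$ are open, $Z\in\cx_0$, and it is enough to prove the estimates for smooth data. By (\ref{zeta}), a bounded set of pairs $(\psi,W)$ is mapped into a single set (\ref{open}). This proves the first claim, and it provides a uniform bound $\|Y\|_\infty\le M$.

Now suppose $\ga<1$. Taking $d/r$ close to its lower bound in (\ref{choice-r}) and using $2\ga>d/p$, we ensure that
\begin{equation}\label{smoothing}
\|S_t\|_{L^{r/2}\to\cb_{\ga,p}}\le Ct^{-\la},\qquad\la:=\ga+\big(\tfrac dr-\tfrac d{2p}\big)_+<1 .
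\end{equation}
Fix $q>1/(1-\la)$ and an interval with $\|\zeta\|_I\le\ep\le\ep_M$. Put $w:=v-S_{\cdot-s}Y_s=G_sLv$ and $\Gamma:=\|Lv\|_{L^q(I;L^{r/2})}<\infty$. By (\ref{local1}), $\|w\|_\infty\le C_M\ep$. Hence (\ref{GN}) and (\ref{maxreg}) give $\big\||\nabla w|^2\big\|_{L^q(I;L^{r/2})}\le C\ep\Gamma$. Since $|Lv|\le C(|\nabla v|^2+|\nabla\zeta|^2)$, we obtain
\[
\Gamma\le C\big(\ep\Gamma+\|Y_s\|_{\cb_{\ga,p}}^2+\cn[W]^2\big),
\]
where $C$ depends on the data only through $M$. Fix $\ep$ with $C\ep\le\frac12$. By (\ref{zeta}), the condition $\|\zeta\|_I\le\ep$ holds on all intervals of some fixed length. On such an interval, (\ref{smoothing}) and H\"older's inequality yield
\[
\sup_{t\in I}\|v_t\|_{\cb_{\ga,p}}\le C\big(\|Y_s\|_{\cb_{\ga,p}}+\Gamma\big)\le C\big(1+\|Y_s\|_{\cb_{\ga,p}}^2+\cn[W]^2\big).
\]
Using Lemma \ref{lem-comp} and iterating finitely many times, we find that $Y$, $v$ and $\zeta$ are bounded in $\cb_{\ga,p}$, uniformly over bounded sets of data.

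For two such solutions, (\ref{eq-v}), (\ref{smoothing}) and the embedding into $W^{1,r}$ now give, for $t\in I$,
\[
\|v_t-\widetilde v_t\|_{\cb_{\ga,p}}\le C\|Y_s-\widetilde Y_s\|_{\cb_{\ga,p}}+C\int_s^t(t-u)^{-\la}\big(\|v_u-\widetilde v_u\|_{\cb_{\ga,p}}+\cn[W-\widetilde W]\big)\,du .
\]
The singular Gronwall lemma, Lemma \ref{lem-comp} and one more iteration prove the second claim.

\smallskip
(ii) Increasing $\eta$ strengthens the norm, so we may assume $\al+\eta=\ga_*$. In particular $\eta>-1$. By Theorem \ref{thm-cont}(ii), it suffices to find regular drivers with $\cn[W^N]$ bounded and $\|Z^N\|_\cx\to\infty$. For a large fixed $j_0$, take
\[
Z^N:=\sum_{j=j_0+1}^{j_0+N}\theta_j(t)\vp_j(x),\qquad\vp_j:=4^{-j}\Delta h_j,
\]
with the following choices.
\begin{itemize}
\item If $\ga_*=\frac12$, let $\theta_j=\sin(4^jt)$ and $h_j=2^{-j}\chi(x)\cos(2^jx_1)$, where $0\ne\chi\in C_c^\infty(D)$.
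\item If $\ga_*=\frac d{2p}$, let $\theta_j=(1-4^j(T-t))_+$ and $h_j=\chi(2^j(x-x_0))$, where $x_0\in D$, $\chi\in C_c^\infty(\R^d)$ and $\Delta\chi(0)=1$.
\end{itemize}
In both cases $\theta_j(0)=0$ and $|\theta_j(t)-\theta_j(s)|+4^j|\int_s^t\theta_j|\le C\min(1,4^j|t-s|)$. Moreover $\|\vp_j\|_{\cb_{m,p}}\le C_m4^{j(m-\ga_*)}$ for integers $m\ge-1$, and hence for real $m\ge-1$ by interpolation. The driver $W^N=Z^N-\int_0^\cdot\Delta Z^N_u\,du$ therefore satisfies
\[
\|W^N_t-W^N_s\|_{\cb_{\eta,p}}\le C\sum_j4^{-j\al}\min(1,4^j|t-s|)\le C|t-s|^\al .
\]
In the second case, $Z^N_T(x_0)=N$. In the first case, $\partial_1\vp_j=\chi\sin(2^jx_1)+O(2^{-j})$ uniformly, and
\[
\int_D\chi^2\sin(2^ix_1)\sin(2^jx_1)\,dx=\tfrac12\|\chi\|_{L^2}^2\mathbf 1_{\{i=j\}}+O(2^{-\max(i,j)}).
\]
Thus the integral of $|\nabla Z^N|^2$ over $[T/4,T/2]\times\operatorname{supp}\chi$ is at least $C^{-1}N-C$. In both cases $\|Z^N\|_\cx\to\infty$.\qed

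\section{The Stratonovich equation}\label{sec-strato}

In this section we prove Theorem \ref{thm-strato}. Put $\delta:=d/(2r)<1$, with $r$ as in Hypothesis \ref{hyp-W}. We call the noise \emph{elementary} if only finitely many $g_k$ are nonzero and each is a finite linear combination of eigenfunctions.

\subsection{The stochastic convolution}

For a predictable field $H$ and $\theta\in[0,\frac{1-\delta}2)$, set
\[
J^\theta(H)_t:=\int_0^t(t-u)^{-\theta}S_{t-u}(H_u\,dW_u).
\]
By Jensen's inequality, $\sum_k|S_t(H_ug_k)|^2\le S_t(\rho H_u^2)$. Also $\|S_t\rho\|_\infty\le Ct^{-\delta}\|\rho\|_{L^r}$. The Burkholder and Minkowski inequalities then give, for $m\ge2$,
\begin{equation}\label{bdg}
\|J^\theta(H)_t(x)\|_{L^m(\Omega)}^2\le C\|\rho\|_{L^r}\int_0^t(t-u)^{-2\theta-\delta}\sup_y\|H_u(y)\|_{L^m(\Omega)}^2\,du .
\end{equation}
Fix $\theta>0$ and $m$ with $\theta m>1+d/2$. The factorisation formula \cite[Chapter 5]{DZ} reads $J^0(H)_t=c_\theta\int_0^t(t-u)^{\theta-1}S_{t-u}J^\theta(H)_u\,du$. Together with (\ref{heat}), it shows that $\|J^0(H)\|_\infty\le C\|J^\theta(H)\|_{L^m((0,T)\times D)}$. Hence
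\begin{equation}\label{supJ}
E\|J^0(H)\|_\infty^m\le C\|\rho\|_{L^r}^{m/2}\sup_{t,x}E|H_t(x)|^m .
\end{equation}

For an elementary noise, $Z=J^0(1)$ is a finite-dimensional Ornstein--Uhlenbeck process, and $Z\in\cx_0$ by Theorem \ref{thm-holder}. It\^o's formula gives
\[
Z^2+2G(|\nabla Z|^2)=2J^0(Z)+G\rho .
\]
Applying (\ref{supJ}) with $H=1$ and then with $H=Z$, we obtain
\begin{equation}\label{gauss}
E\|Z\|_\cx^2\le C\|\rho\|_{L^r}.
\end{equation}
For a general noise, $\|\sum_{k>N}g_k^2\|_{L^r}\to0$, and the eigenfunctions span a dense subspace of $L^{2r}(D)$. So there are elementary noises $W^N=\sum_k\be^kg^N_k$ with $\|\sum_k(g_k-g^N_k)^2\|_{L^r}\to0$. By (\ref{gauss}), their convolutions $Z^N$ are Cauchy in $L^2(\Omega;\cx_0)$, and by (\ref{supJ}) their limit is $Z$. Thus $Z\in\cx_0$ almost surely.

\subsection{Existence and uniqueness of the solution}

Let $Y:=\Phi_f(\psi,Z)$. By construction, the restriction of $Y$ to $[0,t]$ is a continuous function of the restriction of $Z$ to $[0,t]$. Hence $Y$ is adapted.

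Assume first that the noise is elementary and $\psi\in\cb_\infty\cap C^2(\bar D)$. We approximate $W$ by its piecewise linear interpolations and apply Theorem \ref{thm-holder} with $\eta=1$, $\al=\frac14$, $\ga=\frac34$ and $p>2d$. The corresponding convolutions and solutions converge to $Z$ and $Y$ in $\cac^0(C^1(\bar D))$. We can therefore pass to the limit in (\ref{eq-v}) on $I=[0,T]$, and we find that
\[
v:=\phi(-Z,Y)=S_\cdot\psi+G\cq(Z,v)\in\cs([0,T]).
\]
For almost every $x$, the process $v_\cdot(x)$ is thus almost surely absolutely continuous, while $dZ=\Delta Z\,dt+dW$. It\^o's formula for $Y=\phi(Z,v)$ at the point $x$ gives
\[
dY=\big(\phi_z\Delta Z+\phi_y\Delta v+\phi_y\cq(Z,v)\big)dt+\tfrac12\phi_{zz}\rho\,dt+\phi_z\,dW .
\]
The first bracket equals $\Delta Y$, and $\phi_z=f(Y)$, $\phi_{zz}=ff'(Y)$. Testing against $e_j$, we obtain
\begin{equation}\label{weak}
\langle Y_t-\psi,e_j\rangle=\int_0^t\big\langle\tfrac12\rho ff'(Y_u)-\mu_jY_u,e_j\big\rangle\,du+\sum_k\int_0^t\langle f(Y_u)g_k,e_j\rangle\,d\be^k_u .
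\end{equation}

In the general case, take $W^N$ as above and smooth $\psi^N\to\psi$. By Theorem \ref{thm-cont}, $\Phi_f(\psi^N,Z^N)\to Y$ uniformly, in probability. Moreover $\sum_k\|g_k^N-g_k\|_{L^2}^2\to0$, and hence $\sum_k(g^N_k)^2\to\rho$ in $L^1$. So (\ref{weak}) passes to the limit. By variation of constants, these identities for all $j$ are equivalent to (\ref{ito}).

Finally, let $Y,Y'$ be two adapted solutions with paths in $\cac^0(\cb_\infty)$. Let $\tau$ be the first time at which one of their uniform norms reaches a level $R>\|\psi\|_\infty$, and set $\varrho(t):=\sup_xE[|Y_t(x)-Y'_t(x)|^2\mathbf 1_{\{t\le\tau\}}]$. Since $f$ and $ff'$ are Lipschitz on $[-R,R]$, (\ref{bdg}) and the bound on $S_t\rho$ give $\varrho(t)\le C_R\int_0^t(t-u)^{-\delta}\varrho(u)\,du$. Hence $\varrho=0$, and we let $R\to\infty$.\qed

\section{Approximations in law}\label{sec-law}

\subsection{Preliminary results}

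We use the following bracketing inequality \cite[Theorem 2.14.2]{VW}, which goes back to Ossiander \cite{Oss}.

\begin{theorem}\label{thm-bracket}
Let $X'_1,X'_2,\dots$ be i.i.d.\ with law $P$, and let $\mathcal F$ be a countable class of $P$-centered functions with $\|\sup_{\vp\in\mathcal F}|\vp|\|_{L^2(P)}\le R$. Let $N_{[\,]}(\ep)$ be the least number of brackets $\{\vp:l\le\vp\le u\}$ with $\|u-l\|_{L^2(P)}\le\ep$ which cover $\mathcal F$. Then, with a universal constant $C$,
\[
E\sup_{\vp\in\mathcal F}\Big|\sum_{i=1}^N\vp(X'_i)\Big|\le C\sqrt N\int_0^R\sqrt{1+\log N_{[\,]}(\ep)}\,d\ep .
\]
\end{theorem}

The main estimate of this section involves second moments only.

\begin{proposition}\label{prop-type}
Let $\be^k$ be independent centered continuous processes started from $0$, which satisfy the bound in (\ref{maximal}) with a common constant $C_0$. Set
\[
z_k(t):=\int_0^te^{-\mu_k(t-u)}\,d\be^k_u,\qquad X_k:=\sqrt{\la_k}\,z_ke_k,\qquad\si_k:=\sqrt{\la_k}\,\|e_k\|_\infty .
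\]
Then $X_k\in\cx_0$, and for every finite set $\Lambda$ of indices
\[
E\Big\|\sum_{k\in\Lambda}X_k\Big\|_\cx\le C\si,\qquad\si^2:=\sum_{k\in\Lambda}\si_k^2 ,
\]
where $C$ depends only on $C_0$, $D$ and $T$.
\end{proposition}

\begin{proof}
Integration by parts gives
\begin{equation}\label{parts}
\Big|\int_s^te^{-\mu_k(t-u)}\,d\be^k_u\Big|\le2\sup_{u\in[s,t]}|\be^k_u-\be^k_s| .
\end{equation}
So $\be^k\mapsto X_k$ is a bounded linear map from the uniform norm to $\cx$. By density of $C^1$ paths, its values lie in $\cx_0$. We may assume $\si>0$. From
\[
z_k(t)=e^{-\mu_kt}\be^k_t+\mu_k\int_0^te^{-\mu_k(t-u)}(\be^k_t-\be^k_u)\,du ,
\]
and from the gradient bound in (\ref{heat}) at time $1/\mu_k$, we obtain
\begin{equation}\label{modes}
E[z_k(t)^2]\le C/\mu_k,\qquad\|\nabla e_k\|_\infty\le C\sqrt{\mu_k}\,\|e_k\|_\infty .
\end{equation}

\smallskip\noindent\textbf{Step 1: the gradient.} Write $\nabla X_k=A_k(t)V_k(x)$ with $V_k:=\nabla e_k/\|\nabla e_k\|_\infty$. For fixed $t$, the variables $A_k(t)$ are independent and centered, and $E[A_k(t)^2]\le C\si_k^2$ by (\ref{modes}). Split $A_k=A_k'+A_k''$, where $A'_k$ and $A''_k$ are obtained by centering $A_k\mathbf 1_{\{|A_k|\le\si\}}$ and $A_k\mathbf 1_{\{|A_k|>\si\}}$.

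Fix $q>d+2$. Since $|A_k'|\le2\si$, Rosenthal's inequality gives, for all $(t,x)$,
\[
E\Big|\sum_{k\in\Lambda}A'_kV_k\Big|^q\le C\Big(\sum_{k\in\Lambda}E|A'_k|^2\Big)^{q/2}+C\sum_{k\in\Lambda}E|A'_k|^q\le C\si^q .
\]
On the other hand, $E|A''_k|\le C\si_k^2/\si$. By independence,
\[
E\Big\|\sum_{k\in\Lambda}A''_k(t)V_k\Big\|_\infty^2\le\Big(\sum_{k\in\Lambda}E|A''_k(t)|\Big)^2+\sum_{k\in\Lambda}E|A''_k(t)|^2\le C\si^2 .
\]
We apply the second bound of (\ref{kato}), with exponent $q/2$, to $|\sum A_k'V_k|^2$, and the first bound to $|\sum A_k''V_k|^2$. This yields $E\big[\,[\sum_{k\in\Lambda}X_k]_{[0,T]}^2\big]\le C\si^2$.

\smallskip\noindent\textbf{Step 2: the supremum.} For $t\in[s,s+h]\cap[0,T]$, (\ref{parts}) shows that
\[
|z_k(t)-z_k(s)|\le\sqrt{\mu_kh}\,|z_k(s)|+2\sup_{u\in[s,t]}|\be^k_u-\be^k_s| .
\]
Consider a cell $\mathcal R=\{(t,x)\in[0,T]\times\bar D:s\le t\le s+h,\ |x-y|\le\sqrt h\}$ with $y\in\bar D$. Extended by zero, $e_k$ is Lipschitz with constant $\|\nabla e_k\|_\infty$. Hence (\ref{maximal}) and (\ref{modes}) give
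\begin{equation}\label{osc}
E\sup_{\mathcal R}|X_k-X_k(s,y)|^2\le C\si_k^2h,\qquad E\|X_k\|_\infty^2\le C\si_k^2 .
\end{equation}
For $h\le T$, the cylinder $[0,T]\times\bar D$ is covered by $Ch^{-1-d/2}$ such cells.

Let $m$ be the cardinality of $\Lambda$, and let $P$ be the average of the laws of the $X_k$, $k\in\Lambda$. We apply Theorem \ref{thm-bracket} to the evaluations at a countable dense set of points, with the brackets $[\inf_{\mathcal R}X,\sup_{\mathcal R}X]$. By (\ref{osc}), we may take $R=C\si/\sqrt m$, and then $N_{[\,]}(\ep R)\le C\ep^{-d-2}$ for $\ep\le1$. Therefore
\begin{equation}\label{iid}
E\Big\|\sum_{i\le N}X'_i\Big\|_\infty\le C\si\sqrt{N/m}.
\end{equation}
We return to the $X_k$ by Le Cam's Poissonisation. Take independent Poisson variables $N_k$ of mean $1$ and, independently, i.i.d.\ copies $X_{k,i}$ of each $X_k$, with $X_{k,1}=X_k$. The sum $\Sigma:=\sum_{k\in\Lambda}\sum_{i\le N_k}X_{k,i}$ has the law of $\sum_{i\le N}X'_i$, where $N$ is an independent Poisson variable of mean $m$. So $E\|\Sigma\|_\infty\le C\si$ by (\ref{iid}). The conditional expectation of $\Sigma$ given $(X_k)_{k\in\Lambda}$ is $(1-e^{-1})\sum_{k\in\Lambda}X_k$, and Jensen's inequality concludes the proof.
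\end{proof}

\subsection{Proof of the general convergence criterion}

Let $(\be^n)$ be as in Theorem \ref{thm-approx}, and let $Z^{n,N}$ be the sum of the first $N$ terms of $Z^n$. By Proposition \ref{prop-type} and (\ref{trace}), the series $Z^n$ converges in $L^1(\Omega;\cx_0)$, and
\[
\sup_nE\|Z^n-Z^{n,N}\|_\cx\le C\Big(\sum_{k>N}\la_k\|e_k\|_\infty^2\Big)^{1/2}\underset{N\to\infty}{\longrightarrow}0 .
\]
The same bound holds for the Brownian series $Z$. For fixed $N$, $Z^{n,N}$ is a continuous function of $(\be^{n,k})_{k\le N}$, so it converges in law to the $N$-th partial sum of $Z$. By \cite[Theorem 3.2]{Bill}, $Z^n\to Z$ in law in $\cx_0$. Theorems \ref{thm-cont} and \ref{thm-strato} then give the convergence in law of $Y^n$.

\subsection{Donsker and Kac--Stroock approximations}

Both sequences are known to converge in law to Brownian motion. Let us check (\ref{maximal}).

In the Donsker case, an interval of length $t-s\le1/n$ involves at most two steps, so the expectation is at most $2n(t-s)^2\le2(t-s)$. A longer interval is contained in a grid interval of length at most $3(t-s)$, and Doob's inequality applies.

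In the Kac--Stroock case, $\sup_nE|\be^n_t-\be^n_s|^4\le C|t-s|^2$ by \cite[Section 4.4]{DJQ}. Kolmogorov's continuity estimate, rescaled to $[s,t]$, gives (\ref{maximal}).

In both cases $E\|\dot\be^n\|_\infty^2<\infty$. As $L^q$ has type $2$ for $2\le q<\infty$, the series $\xi^n:=\sum_k\sqrt{\la_k}\dot\be^{n,k}e_k$ converges in $L^2(\Omega;L^q((0,T)\times D))$. Comparing Fourier coefficients gives $Z^n=G\xi^n$. By Section \ref{sec-cont}, $Y^n$ is the classical mild solution. This ends the proof of Theorem \ref{thm-approx}.\qed

\begin{remark}
The Sobolev topology of \cite[Theorem 1.2]{DJQ} is recovered with finitely many moments. Let $D=(0,1)$ and $\sum_k\la_kk^{4\eta}<\infty$. Assume also that $\sup_nE|\be^n_t-\be^n_s|^q\le C|t-s|^{q/2}$ for some $q>2$; in the Donsker case this holds if $E|U_1|^q<\infty$. Let $0<\al<\frac12-\frac1q$. By the inequalities of Minkowski and Kolmogorov, the terms $k>N$ of $W^n$ contribute at most $C(\sum_{k>N}\la_kk^{4\eta})^{1/2}$ in $L^q(\Omega;\cac^\al(\cb_{\eta,2}))$, and the finite sums are tight in $\cac^\al(\cb_{\eta,2})$. Hence $W^n\to W$ in law in that space. By Theorem \ref{thm-holder}, $Y^n\to Y$ in law in $\cac^0(\cb_{\ga,2})$ whenever $\frac12<\ga<\min(1,\frac12+\eta-\frac1q)$ and $\psi\in\cb_{\ga,2}$.
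\end{remark}

\section{Appendix A: the heat semigroup and fractional Sobolev spaces}

The following facts are classical; see \cite{LSU,Lunardi,Triebel}. The semigroup $S$ is a strongly continuous semigroup of contractions on $\cb_\infty$. For $t>0$, $S_t$ is compact, and its kernel is continuous and strictly positive in $D\times D$. One has
\begin{equation}\label{heat}
\|S_t\|_{L^p\to L^q}\le Ct^{-\frac d2(\frac1p-\frac1q)_+},\qquad\|\nabla S_t\|_{L^\infty\to L^\infty}\le Ct^{-\frac12},\qquad\|S_t\|_{\cb_{\eta,p}\to\cb_{\ga,p}}\le Ct^{-(\ga-\eta)_+},
\end{equation}
with $1\le p,q\le\infty$ in the first bound and $1<p<\infty$ in the third. For $\eta<0$, $\cb_{\eta,p}$ is the completion of $L^p$ for the norm $\|(-\Delta)^\eta\cdot\|_{L^p}$.

For $1<p,q<\infty$, maximal regularity \cite{HiPr} states that, uniformly in $I\subset[0,T]$,
\begin{equation}\label{maxreg}
\|\partial_tG_sh\|_{L^q(I;L^p)}+\|G_sh\|_{L^q(I;W^{2,p})}\le C\|h\|_{L^q(I;L^p)} .
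\end{equation}
For $r>2$ we also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla w\|_{L^r}^2\le C\|w\|_\infty\|w\|_{W^{2,r/2}} .
\end{equation}
Finally, for $\frac12<\ga<1$ one has $\cb_{\ga,p}=H^{2\ga,p}(D)\cap W_0^{1,p}(D)$, with the equivalent norm $\|u\|_{L^p}+\|\nabla u\|_{H^{2\ga-1,p}}$.

\begin{lemma}\label{lem-comp}
If $p\ge2$ and $\ga_*<\ga<1$, the map $(\zeta,v)\mapsto\phi(\zeta,v)$ is Lipschitz on bounded sets from $\cb_{\ga,p}\times\cb_{\ga,p}$ to $\cb_{\ga,p}$.
\end{lemma}

\begin{proof}
Take $r$ as in (\ref{choice-r}). Since $r>\max(d,p)$, multiplication by an element of $W^{1,r}$ is bounded on $L^p$ and on $W^{1,p}$. By complex interpolation it is bounded on $H^{2\ga-1,p}$. The functions $\phi_z$ and $\phi_y$ are $C^2$, so composition with them is Lipschitz on bounded sets of $W^{1,r}\times W^{1,r}$, with values in $W^{1,r}$. The claim now follows from $\nabla\phi(\zeta,v)=\phi_z\nabla\zeta+\phi_y\nabla v$ and $\phi(0,0)=0$.
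\end{proof}

\section{Appendix B: an a priori estimate on the solution}

\begin{proof}[Proof of Lemma \ref{lem-apriori}]
Let $\|\zeta\|_I\le\ep_0$ and $m:=\|Y_s\|_\infty$. It suffices to show that $1+|Y|\le2(1+m)$ on $I\times D$. Since $-Y$ solves the equation with coefficient $-f(-\,\cdot\,)$, which has the same constant $K$, we only need an upper bound for $Y$.

Choose $\si\in\{-1,1\}$ with $\si f(m)\ge0$. Let $\theta\in1+\cs(I)$ solve the linear equation $L\theta=\si K\xi\theta$ with $\theta_s=1$. By the maximum principle, $\theta\ge e^{-KT\|\xi\|_\infty}>0$. The function $u:=\si K^{-1}\log\theta$ belongs to $\cs(I)$ and satisfies
\[
Lu=\xi+\si K|\nabla u|^2,\qquad u_s=0 .
\]
Thus $u=\zeta+\si KG_s(|\nabla u|^2)$. The function $\ell(t):=\|u\|_{[s,t]}$ is continuous and vanishes at $s$. By (\ref{energy2}), it satisfies $\ell\le\ep_0+2K\ell^2$. As $8K\ep_0<1$, it never takes the value $2\ep_0$. Hence $|u|\le2\ep_0$.

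Now set $\bar Y:=\phi(u,m)$. By (\ref{flow}), $\si f(\bar Y)\ge0$, and therefore
\[
L\bar Y-f(\bar Y)\xi=f(\bar Y)\big(\si K-f'(\bar Y)\big)|\nabla u|^2\ge0 .
\]
On the parabolic boundary of $I\times D$ we have $\bar Y=m\ge Y$. Moreover $L(Y-\bar Y)\le K\|\xi\|_\infty|Y-\bar Y|$. Testing this inequality against $(Y-\bar Y)_+$ and using Gronwall's lemma, we obtain $Y\le\bar Y$. Finally, $1+\bar Y\le e^{2K\ep_0}(1+m)\le2(1+m)$ by (\ref{flow}).
\end{proof}

\end{document}
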